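\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Ob}{\mathcal O}
\newcommand{\dg}{^\circ}

\title{Unlabeled Multi-Robot Motion Planning in Simple Polygons:\\
A Corrected Separation Bound with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ interchangeable unit-disc robots must travel from start positions to target positions inside a simple polygon with $n$ edges, and that every component of the free space holds as many starts as targets. Banyassady et al.\ (SoCG 2022) state that this is always possible if positions of the same kind are at least $4$ apart and positions of different kinds are at least $3$ apart. They also state that the second condition can be dropped when the free space is connected.

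Both statements are false. We give an unsolvable instance that meets both separation conditions, with two robots in a $16$-gon whose free space is connected. We then show that the theorem holds with $\sqrt{10}\approx3.162$ in place of $3$, and with no smaller constant. The running time remains $O(n\log n+mn+m^2)$. The proof is short and elementary: one maximum matching reduces each component to ordinary pebble motion, and the components are combined by cutting the polygon at one narrow passage at a time.
\end{abstract}

\section{Introduction}

In unlabeled multi-robot motion planning, identical robots must move without collisions from a set of start positions to a set of target positions, and any robot may take any target. For unit discs in a simple polygon, enough spacing between the positions guarantees a solution. Following Banyassady et al.~\cite{B}, an instance has \emph{monochromatic separation} $\mu$ if any two starts, and any two targets, are at least $\mu$ apart. It has \emph{bichromatic separation} $\beta$ if every start is at least $\beta$ from every target. This paper determines how large $\beta$ must be when $\mu=4$.

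\paragraph{Related work.}
Without separation, the problem is PSPACE-hard for unit discs in polygons with holes~\cite{hard}. For simple polygons, Adler, de Berg, Halperin and Solovey~\cite{A} solved the case $\mu=\beta=4$ in $O(n\log n+mn+m^2)$ time by a reduction to pebble motion on graphs~\cite{KMS}. Banyassady et al.~\cite{B} gave unsolvable instances for every $\mu<4$ and for every $\beta<3$. Their main theorem asserts that $\mu=4$ and $\beta=3$ suffice, and that $\mu=4$ alone suffices in a connected free space. These assertions are quoted in recent work~\cite{FFG}, and we know of no earlier correction or other proof. Solovey et al.~\cite{SYZH} and Farhana, Filtser and Goldshtein~\cite{FFG} allow holes and bound the length of the motion, but need extra clearance between positions and obstacles.

\paragraph{Contributions.}
Our aim was a simpler proof of the main theorem of~\cite{B}. That theorem cannot be proved as stated, as Section~\ref{sec:lower} shows.

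\begin{theorem}\label{thm:lower}
For all $\mu<2\sqrt5$ and $\beta<\sqrt{10}$ there is an unsolvable instance with separations $\mu$ and $\beta$ that has two robots in a simple polygon with connected free space. For $\mu=4$ and $\beta=3$, a polygon with $16$ edges suffices.
\end{theorem}

Sections~\ref{sec:single} and~\ref{sec:multi} prove the theorem with the best possible constant.

\begin{theorem}\label{thm:main}
Let $m$ unit-disc robots in a simple polygon with $n$ edges have separations $\mu=4$ and $\beta=\sqrt{10}$, and let each free space component contain equally many starts and targets. Then a solution exists. It can be computed in $O(n\log n+mn+m^2)$ time, as a list of $O(m^2)$ single-robot moves along $O(m)$ stored paths.
\end{theorem}

The proof does without the remote components, blocking areas, residual components graph and blockable edges of~\cite{B}. It assumes no lemma from~\cite{A} or~\cite{B}. The existence statement needs only plane geometry, winding numbers and K\H{o}nig's theorem.

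Several ideas are borrowed. Lemma~\ref{lem:local} refines Lemma~2 of~\cite{A}, and Lemma~\ref{lem:reach} is a variant of their Lemma~3. Treating components one after another is also from~\cite{A}. Scheduling robots by a lexicographically optimal assignment is due to Turpin et al.~\cite{T}, and a similar exchange argument appears in~\cite{SYZH}. The idea that one of two positions behind a narrow passage can be bypassed along the boundary of its aura is from~\cite{B}.

\section{Definitions and notation}

The \emph{workspace} $\W$ is a closed simple polygon. Its complement $\Ob$ is open, path-connected and unbounded. We write $D_r(x)$ for the open disc of radius $r$ about $x$. A point $q$ is \emph{free} if $D_1(q)\subset\W$, and $\F$ is the set of free points. Since $\Ob$ is open, $|qv|>1$ for all $q\in\F$ and $v\in\Ob$. Robot centers move in $\F$ and must stay at least $2$ apart.

A \emph{position} is a start or a target, and these are its two possible \emph{colors}. The \emph{aura} of a position $x$ is $A(x)=D_2(x)$. A path \emph{avoids} $x$ if it misses $A(x)$. Outside Section~\ref{sec:lower}, we assume $\mu=4$ and $\beta=\sqrt{10}$, and all paths consist of finitely many algebraic arcs.

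We use three kinds of segments.
\begin{itemize}
\item A \emph{link} joins two free points and has length at most $2$. It lies in $\W$.
\item A \emph{barrier} joins two points of $\Ob$ and has length less than $2$. It contains no free point.
\item A \emph{spoke} of a position $z$ joins $z$ to a point of $\Ob$ and has length less than $3$. Its free points lie in $A(z)$.
\end{itemize}
If two segments $ab$ and $cd$ meet, the triangle inequality gives
\begin{equation}\label{eq:cross}
|ac|+|bd|\le|ab|+|cd|.
\end{equation}
We also use \emph{parity}: if a closed curve has winding number zero about both ends of a segment and crosses the segment, then it meets the segment a second time. A closed curve in $\W$ has winding number zero about every point of $\Ob$.

\begin{lemma}\label{lem:basic}
Let $x\ne z$ be positions and let $xp$ be a link.
(a) If $x$ and $z$ have the same color, no spoke of $z$ meets $xp$.
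(b) If $p\notin A(z)$, then $xp$ misses $A(z)$.
\end{lemma}
\begin{proof}
(a) If a spoke $zv$ met $xp$, then~\eqref{eq:cross} would give $4+1<|xz|+|pv|<2+3$.

(b) For $q=x+\lambda(p-x)$ with $0\le\lambda\le1$,
\[
|qz|^2=(1-\lambda)|xz|^2+\lambda|pz|^2-\lambda(1-\lambda)|xp|^2\ge4+(1-\lambda)(6-4\lambda)\ge4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Free points $x,p$ with $|xp|<2$ lie in the same component of $\F$ if and only if no barrier crosses $xp$. In that case a free path $\pi(x,p)$ joins them within the closed disc with diameter $xp$. If an aura $A(z)$ meets this path but misses $xp$, then a spoke of $z$ crosses $xp$.
\end{lemma}
\begin{proof}
By parity, a barrier crossing $xp$ meets every path in $\W$ from $x$ to $p$, so no such path is free. Suppose now that no barrier crosses $xp$, and draw $xp$ horizontally.

Consider the discs $D_1(v)$, $v\in\Ob$, that meet $xp$. They contain neither $x$ nor $p$, so each center lies directly above or below a point of $xp$. Call the disc \emph{upper} or \emph{lower} accordingly. An upper and a lower disc are disjoint, as otherwise their centers span a barrier crossing $xp$. Hence each non-free interval of $xp$ is covered by discs of one kind. Replace the interval by the upper envelope of these discs if they are lower, and by their lower envelope if they are upper. This defines $\pi(x,p)$. The part of each disc beyond $xp$ is less than a half-disc, so it lies in the disc with diameter $xp$. Therefore the path does too.

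Let an open disc $D$ with center $z$ miss $xp$ and contain a point $q$ of the path, say above $xp$. Near $q$ there is a point $q'$ that lies in $D$ and in a lower disc $D_1(v)$. These two discs cover the triangle $zq'v$, so $x$ and $p$ lie outside it. The segment $xp$ crosses $q'v$ and misses $zq'$, so it crosses $zv$. For $D=A(z)$, the segment $zv$ is the required spoke.

It remains to see that the path is free. Its points on $xp$ are free by construction. Suppose a point of it, say above $xp$, lies in $D=D_1(z)$ with $z\in\Ob$. The disc $D$ is not lower, by the definition of the envelope. It is not upper, because it overlaps a lower disc. So it misses $xp$, and the previous paragraph gives a barrier crossing $xp$, a contradiction.
\end{proof}

\section{A stronger lower bound on the separation}\label{sec:lower}

The instance is a square of side $2$ with four pockets, bent like the vanes of a pinwheel (Figure~\ref{fig}). A robot anywhere in one pocket closes the entrance of the next.

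\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \r in {0,180}{\fill[green!25,rotate=\r] (.76,1.983) circle (1);}
\foreach \r in {90,270}{\fill[violet!20,rotate=\r] (.76,1.983) circle (1);}
\foreach \r in {0,90,180,270}{
 \draw[thick,rotate=\r] (-1,1)--(-1,2.333)--(1.76,3.483)--(1.76,1.182)--(1,1);
 \fill[rotate=\r] (0,1) circle (1.5pt);
 \fill[rotate=\r] (.76,1.983) circle (1.5pt);}
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[dashed] (.76,1.983) circle (2);
\node[above] at (.76,1.983) {$x_0$}; \node[right] at (1.983,-.76) {$x_1$};
\node[below] at (-.76,-1.983) {$x_2$}; \node[left] at (-1.983,.76) {$x_3$};
\node[below] at (0,1) {$g_0$}; \node[below left] at (1,0) {$g_1$};
\node[above] at (0,-1) {$g_2$}; \node[right] at (-1,0) {$g_3$};
\end{tikzpicture}
\caption{An unsolvable instance with $\mu>4.24$ and $\beta>3$. The starts are $x_0,x_2$ and the targets are $x_1,x_3$. The aura of $x_0$ (dashed) contains $g_1$.}\label{fig}
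\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The polygon.} Write points as $q=(X,Y)$, and let $Q=[-1,1]^2$ and $v=(1,1)$. Take $\xi\in(0,1)$ and a finite set $N$ consisting of $(-1,0)$ and one or more unit vectors in the open second quadrant. Define convex polygons
\begin{align*}
K&=\{q: Y\ge1,\ X\le\xi,\ \langle q-v,\nu\rangle\le1\text{ for all }\nu\in N\},\\
P&=\{q: Y\ge1,\ X\le\xi+1,\ \langle q-v,\nu\rangle\le2\text{ for all }\nu\in N,\ \ Y-1\ge(1-\xi)(X-1)\}.
\end{align*}
Let $x_0$ be the top right corner of $K$, and let $g_0=(0,1)$, $P_0=P$ and $K_0=K\setminus D_1(v)$. Obtain $x_i,g_i,P_i,K_i$ by $i$ clockwise quarter turns about the origin, with indices modulo $4$. The pocket $P$ lies in the quadrant $X\ge-1$, $Y\ge1$, and meets the line $Y=1$ exactly in the top side of $Q$. Hence $\W=Q\cup P_0\cup\dots\cup P_3$ is a simple polygon. The starts are $x_0,x_2$ and the targets are $x_1,x_3$, so the separations are $2|x_0|$ and $\sqrt2\,|x_0|$.

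We choose the parameters so that
\begin{equation}\label{eq:pin}
K\subset D_2(g_1),\qquad\text{where }g_1=(1,0).
\end{equation}
In particular $K\subset[0,\xi]\times[1,2]$. For the $16$-gon, take $\xi=\frac{19}{25}$ and $N=\{(-1,0),(-\frac5{13},\frac{12}{13})\}$. The corners of $K$ are then
\[
(0,1),\qquad(0,\tfrac53),\qquad x_0=(\tfrac{19}{25},\tfrac{119}{60}),\qquad(\tfrac{19}{25},1).
\]
Their squared distances from $g_1$ are all less than $3.992$. Also $|x_0|^2>4.51$, so the separations exceed $4$ and $3$.

For the general statement, fix any $\xi$ and let $N$ become dense in the quarter circle. Then $K$ converges to a compact part of the closed unit disc about $v$ that omits $(1,2)$. This part lies in $D_2(g_1)$, so~\eqref{eq:pin} eventually holds. As $\xi\to1$ we get $x_0\to(1,2)$, and the separations tend to $2\sqrt5$ and $\sqrt{10}$.

\emph{The free space.} We claim that $\F\cap P=K_0$. If $q\in P$ is free and $\nu\in N\cup\{(1,0)\}$, then the segment from $q$ to $q+\nu$ lies in $\W$ and does not descend, so it stays in $P$. Thus $q\in K$, and clearly $q\notin D_1(v)$. Conversely, let $q\in K_0$. The point of the wedge $\{X\ge1,\ Y-1\le(1-\xi)(X-1)\}$ nearest to $q$ is $v$, so $D_1(q)$ misses this wedge. The inequalities defining $K$ then give $D_1(q)\subset P\cup Q$.

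The set $K_0$ is connected: from any point, go straight up to the boundary of $K$, and follow it along tangents of $D_1(v)$ to $g_0$.

Let $C$ be $Q$ minus the open unit discs about its corners. A unit disc centered in $C$ protrudes from $Q$ only within the discs $D_1(g_i)\subset\W$. Hence $\F\cap Q=C$. The set $C$ is connected and meets $K_i$ exactly in $g_i$, and the $K_i$ are pairwise disjoint. So $\F=C\cup K_0\cup\dots\cup K_3$ is connected.

\emph{No solution exists.} Two rules constrain the robots.
\begin{enumerate}
\item[(i)] While one robot is in $K_i$, the other cannot be at $g_i$ or $g_{i+1}$. This follows from~\eqref{eq:pin}.
\item[(ii)] If both robots are in $C$, they are at opposite points $g_i,g_{i+2}$. This holds because $C\subset\{|X|+|Y|\le1\}$.
\end{enumerate}
Let $R$ be the set of collision-free configurations in
\[
\bigl((K_0\cup C\cup K_1)\times K_2\bigr)\ \cup\ \bigl(K_0\times(K_2\cup C\cup K_3)\bigr).
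\]
It is closed, and it contains $(x_0,x_2)$ but neither $(x_1,x_3)$ nor $(x_3,x_1)$. We show that it is also open among the collision-free configurations. Then no motion leaves it, even if the robots move simultaneously.

By symmetry, consider $(a,b)\in R$ with $b\in K_2$. By~(i), $a\ne g_2,g_3$, so all free points near $a$ lie in $K_0\cup C\cup K_1$. If $b\ne g_2$, all free points near $b$ lie in $K_2$, and we are done. If $b=g_2$, then (i) and (ii) force $a\in K_0$. Nearby configurations then lie in $(K_0\cup C)\times(K_2\cup C)$. By~(ii), each has its first robot in $K_0$ or its second in $K_2$, so it lies in $R$.
\end{proof}

The example also locates the error in~\cite{B}. Case~(iii) of their construction of guaranteed edges (Section~4.2 of the arXiv version) concerns a start whose way out of its own aura is cut off by the aura of a target. It infers that a path avoiding all other positions joins the two. In the pinwheel, every path from $x_i$ to $x_j$, $j\ne i$, passes through $g_i\in A(x_{i-1})$ and $g_j\in A(x_{j-1})$. So no two positions are joined by such a path.

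\section{A single free space component}\label{sec:single}

In this section we solve the problem in one component $F$ of $\F$, ignoring all positions outside~$F$.

\subsection{The overlap graph}

The \emph{overlap graph} $G$ has the positions as vertices. It has an edge $e=xy$ whenever $A(x)\cap A(y)\cap F$ is nonempty, and we fix a point $p_e$ in this set. Auras of the same color are disjoint. Hence $G$ is bipartite, and $p_e$ lies in no third aura.

Draw the edges as segments. They are shorter than $4$, so by~\eqref{eq:cross} two crossing edges would violate $\mu=4$. Thus $G$ is a plane graph. Two edges at a common vertex enclose more than $60\dg$, because the third side of their triangle is strictly the longest.

Let $xy$ be an edge, and let $z\ne y$ have the color of $y$. We say that $z$ \emph{blocks} $xy$ if every path in $F\cap A(x)$ from $x$ to $A(y)$ meets $A(z)$. Such a path exists by Lemma~\ref{lem:local}, so $xz$ is then an edge too. We write $xy\to xz$ and call $x$ the \emph{pivot} of this arrow.

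\begin{lemma}\label{lem:block}
For $x,y,z$ as above and $p=p_{xy}$, the following are equivalent: (i) $z$ blocks $xy$; (ii) $\pi(x,p)$ meets $A(z)$; (iii) a spoke of $z$ crosses $xp$.
\end{lemma}
\begin{proof}
By definition (i) implies (ii). By Lemmas~\ref{lem:basic}(b) and~\ref{lem:local}, (ii) implies (iii). Assume (iii), and take a path in $F\cap A(x)$ from $x$ to a point $q\in A(y)$. Close it up with the links $qy$, $yp$ and $px$. The resulting curve lies in $\W$. It also lies in the simply connected set $A(x)\cup A(y)$, which omits $z$, so it does not wind around $z$. The spoke crosses $px$, and it misses $qy$ and $yp$ by Lemma~\ref{lem:basic}(a). By parity it meets the path, necessarily in $A(z)$.
\end{proof}

The \emph{route} of an edge $e=xy$ is $\pi(x,p_e)$ followed by the reverse of $\pi(y,p_e)$. By Lemma~\ref{lem:block}, it avoids every position except $x$, $y$ and those that block $e$.

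In the pinwheel the arrows form a cycle. The next two lemmas show that $\beta=\sqrt{10}$ rules this out.

\begin{lemma}\label{lem:turn}
Let $y,x,z,w$ be a walk in $G$ in which $z$ blocks $yx$ and $w$ blocks $xz$. Put $p=p_{yx}$ and $p'=p_{xz}$, and let $zv$ and $wv'$ be spokes crossing $xp$ and $zp'$, respectively. Then
\begin{enumerate}
\item[(a)] $\angle yxz$ and $\angle xzw$ are less than $112\dg$;
\item[(b)] $y$ and $w$ lie on the same side of the line $xz$;
\item[(c)] $\angle vzw+\angle zwv'<90\dg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the point where $zv$ crosses $xp$.

\emph{Part (a).} Since $|yp|<2$ and $|zr|<3$, we have $\angle yxp<\arcsin(2/\sqrt{10})<40\dg$ and $\angle pxz=\angle rxz<\arcsin(3/\sqrt{10})<72\dg$. So $\angle yxz<112\dg$. The same argument applies to $\angle xzw$.

\emph{Two height estimates.} Draw the line $xz$ horizontally, with $y$ above it. As $60\dg<\angle yxz<112\dg$ and $\angle yxp<40\dg$, the point $p$ is above the line and $\angle zxp>20\dg$. So $v$ is above the line too, and $20\dg<\angle zxv<72\dg$. Its height exceeds $\sin20\dg>0.34$, because $|xv|>1$. Since $|zv|<3$,
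\begin{equation}\label{eq:h1}
\text{every point $u$ of $zv$ has height at least }0.11\,|zu|.
\end{equation}
Moreover,
\begin{equation}\label{eq:h2}
\text{$w$ is at distance more than $2.9$ from the line $xz$.}
\end{equation}
Indeed, if $\angle xzw\ge90\dg$, the distance is at least $\sqrt{10}\sin112\dg>2.9$. Otherwise the foot of the perpendicular from $w$ is $z+\lambda(x-z)$ with $0\le\lambda\le1$. The squared distance is then at least $10(1-\lambda)+16\lambda-16\lambda(1-\lambda)\ge135/16>2.9^2$.

\emph{The two spokes meet.} The segment $zr$ lies in $\W$: a point of $\Ob$ on it would span with $v$ a barrier crossing $xp$, contrary to Lemma~\ref{lem:local}. So the closed polygon $z\,r\,x\,p'$ lies in $\W$. It stays within distance $2$ of the line $xz$, so by~\eqref{eq:h2} it does not wind around $w$. The spoke $wv'$ crosses $zp'$, and it misses $xp$ and $xp'$ by Lemma~\ref{lem:basic}(a). By parity it meets $zr$, in a point $u$.

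\emph{Part (b).} Suppose $w$ is below the line. By~\eqref{eq:h2}, the part of $wv'$ above the line is shorter than $0.1$. But this part runs from the line through $u$ to $v'$. By~\eqref{eq:h1} its length is at least $0.11|zu|+|uv'|\ge0.11|zv'|>0.11$, a contradiction.

\emph{Part (c).} We first show that $|vv'|\ge2$. Otherwise $vv'$ is a barrier, and it misses $xp$ and $yp$ by Lemma~\ref{lem:local}. By~\eqref{eq:cross} we have $|zv'|+|wp'|<5$, and $|wp'|\ge2$, so $zv'$ is a spoke of $z$. The triangle $zvv'$ therefore lies in $D_3(z)$ and contains neither $x$ nor $y$. By Lemma~\ref{lem:basic}(a), $yp$ also misses $zv$ and $zv'$, so $p$ is outside this triangle as well. Now $xp$ enters the smaller triangle $uvv'$ at $r$. It can leave neither through $vv'$ nor through $uv'\subset wv'$, a contradiction.

Put $a=|zu|$ and $b=|wu|$. Then $a,b<3$, and $a+b<6-|uv|-|uv'|\le4$. Consequently
\[
a^2+b^2<3^2+1^2\le|zw|^2.
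\]
So the triangle $zuw$ is obtuse at $u$, and its other two angles sum to less than $90\dg$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The relation $\to$ has no directed cycle.
\end{lemma}
\begin{proof}
Take a shortest cycle. Suppose that two consecutive arrows share their pivot, say $xy\to xz\to xz'$. Then $z'\ne y$, because a path from $x$ stopped just after it first enters $A(y)\cup A(z)$ meets only one of these auras. The definition of blocking now gives $xy\to xz'$, and hence a shorter cycle.

So consecutive pivots differ. The cycle is therefore a closed walk $x_0,x_1,\dots,x_k=x_0$ along distinct edges, in which $x_{i+1}$ blocks $x_{i-1}x_i$ for all $i$ modulo $k$. As $G$ is bipartite, $k\ge4$. Let $x_{i+1}v_{i+1}$ be the spoke given by Lemma~\ref{lem:block}, and put $\theta_i=\angle x_{i-1}x_ix_{i+1}$. We have $\theta_i\le\angle x_{i-1}x_iv_i+\angle v_ix_ix_{i+1}$, so summing Lemma~\ref{lem:turn}(c) around the cycle gives $\sum\theta_i<k\cdot90\dg$.

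By Lemma~\ref{lem:turn}(b), the walk always turns the same way. By Lemma~\ref{lem:turn}(a), $\theta_i<120\dg$, so no edge leaves $x_i$ inside this angle. The walk thus runs around a face of the plane graph $G$, with face angles $\theta_i$. Hence $\sum\theta_i\ge(k-2)\cdot180\dg\ge k\cdot90\dg$, a contradiction.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

\begin{lemma}\label{lem:match}
$G$ has a maximum matching $M$ that can be ordered so that no edge of $M$ is blocked by the target of an earlier edge or by the start of a later edge.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:acyclic}, we can give the edges distinct integer ranks that decrease along arrows. Let $M$ be the maximum matching that minimizes $\sum_{e\in M}2^{\operatorname{rank}(e)}$. Write $s_e$ and $t_e$ for the start and target of $e$. We must put $e$ before $f$ if $s_e$ blocks $f$ or $t_f$ blocks $e$. In the first case $f\to s_et_f$, and in the second $e\to s_et_f$.

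Suppose these requirements contain a cycle $e_1,\dots,e_j,e_{j+1}=e_1$. Replace its edges by the edges $s_{e_i}t_{e_{i+1}}$. This gives another maximum matching. Every new edge has lower rank than the highest removed edge, so the sum decreases, a contradiction.
\end{proof}

K\H{o}nig's theorem~\cite{K} says that in a bipartite graph a minimum vertex cover has the size of a maximum matching. The complement $I$ of such a cover is thus an independent set. It contains all unmatched vertices and exactly one end of each edge of $M$. The plan has three phases.
\begin{enumerate}
\item For each $e\in M$ with $t_e\in I$, in order, move the robot at $s_e$ to $t_e$ along the route of $e$. Now all robots are on $I$.
\item Rearrange the robots on $I$ so that they occupy the targets in $I$ and the matched starts in $I$.
\item For each $e\in M$ with $s_e\in I$, in order, move the robot at $s_e$ to $t_e$ along the route of $e$.
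\end{enumerate}

\begin{lemma}\label{lem:single}
If $F$ contains $m$ starts and $m$ targets, this plan fills all targets without collisions. It uses $O(m^2)$ moves along $O(m)$ routes.
\end{lemma}
\begin{proof}
When $e$ is used in Phase~1, every other robot is at the target of an earlier edge, at the start of a later edge, or at a start in $I$. The first two kinds do not block $e$, by Lemma~\ref{lem:match}. A start that blocks $e$ is adjacent to $t_e\in I$, so it is not in $I$. Hence the move is collision-free. Phase~3 is the same with the colors exchanged and time reversed.

Phase~2 is the pebble motion argument of~\cite{A,KMS}. The sets $A(x)\cap F$, $x\in I$, are pairwise disjoint, and each is path-connected by Lemma~\ref{lem:local}. Join two members of $I$ if some path in $F$ connects them and avoids the rest of $I$. This graph is connected. Indeed, given a partition of $I$ into two nonempty parts, a path in $F$ between the parts has a piece that runs from an aura of one part to an aura of the other and meets no third aura of $I$. This piece extends within the two auras to their centers. Fix a spanning tree, and for each tree edge one such path as its route.

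Phase~2 must fill exactly $m$ vertices. Until it has done so, choose an occupied vertex that should be empty and an empty vertex that should be occupied. On the tree path between them, move the robot nearest the empty end to that end, then move the next robot to the place just vacated, and so on. This takes $O(m)$ moves and changes the occupancy of the two ends only. At most $m$ such rounds are needed.
\end{proof}

\section{Multiple free space components}\label{sec:multi}

A robot can obstruct a route in another component. We handle this by splitting the instance at a \emph{gate}, that is, a barrier $ab$ that meets $\W$ in a single segment. Choose coordinates with $a=(-h,0)$ and $b=(h,0)$, where $0<h<1$.

Close up $ab$ by a path in $\Ob$. The parity of the winding number of this curve divides $\F$ into two \emph{sides}, each a union of components. A link crosses $ab$ exactly when its ends are on different sides. Since $ab\cap\W$ is connected and misses the closing path, the upper ends of all such links are on the same side. A position \emph{reaches across} if its aura contains a free point of the other side.

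\begin{lemma}\label{lem:reach}
If $x$ reaches across, then $|x|<2$. Hence at most one start and one target reach across.
\end{lemma}
\begin{proof}
Let $q\in A(x)$ be on the other side, and let $xq$ cross $ab$ at $u$, say between the origin and $b$. Then $|qu|>1-|ub|>|u|$. So $|x|\le|xu|+|u|<|xq|<2$.
\end{proof}

Call a position $x$ that reaches across \emph{harmless} if every point $c\in D_3(x)$ in the angle $axb$ satisfies $|ca|<2$ or $|cb|<2$.

\begin{lemma}\label{lem:harmless}
If a start and a target reach across from the same side, one of them is harmless.
\end{lemma}
\begin{proof}
Assume both lie above $ab$. Suppose one of them, $(X,Y)$, has $|X|<h+\frac12$. Then $X^2+(Y-1)^2<\frac52$:
\begin{itemize}
\item if $Y\ge\frac54$, because $X^2+Y^2<4$;
\item if $\frac12\le Y\le\frac54$, because $|X|<\frac32$;
\item if $Y<\frac12$, because $|X|\le1$, as otherwise the position is within distance $1$ of $a$ or $b$.
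\end{itemize}
This open disc has diameter $\sqrt{10}$ and cannot contain both positions. So, after a reflection, one of them is $x=(X,Y)$ with $X\ge h+\frac12$.

Let $c\in D_3(x)$ lie in the angle $axb$, with $|cb|\ge2$. The triangle $axb$ lies in $D_2(b)$, so $xc$ meets $ab$ in a point $u$. We have $|xu|<3-|cu|\le1+|ub|$, while $x$ is at least $\frac12+|ub|$ to the right of $u$. Hence $xc$ makes an angle of less than $60\dg$ with the horizontal. Also $|xu|\ge|xb|>1$, so $|cu|<2$. The segments $uc$ and $ua$ are thus shorter than $2$ and enclose less than $60\dg$, which gives $|ca|<2$.
\end{proof}

\begin{lemma}\label{lem:detour}
Let $x$ be harmless. If a free path joins two positions on the other side and avoids a set $Z$ of positions, then some free path with the same ends avoids $Z\cup\{x\}$.
\end{lemma}
\begin{proof}
Assume $x\notin Z$, and put $\Ob^+=\Ob\cup\bigcup_{z\in Z}D_1(z)$. Call a point \emph{clear} if it is at distance at least $1$ from $\Ob^+$. A path is clear exactly when it is free and avoids $Z$.

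The ends of the given path lie outside $D_3(x)$. Consider a maximal piece of it in $D_3(x)$ that meets $A(x)$. Let $r$ and $r'$ be the points where this piece first enters and last leaves $A(x)$, and let $\gamma$ be the subpath between them. The links $xr$ and $xr'$ cross $ab$, so an arc of $\partial A(x)$ joins $r$ to $r'$ within the angle $axb$. It suffices to show that this arc is clear, for then it can replace $\gamma$.

Suppose that $D_1(c)$ meets the arc for some $c\in\Ob^+$. This disc contains neither $r$ nor $r'$. So the ray $xc$ passes strictly between them, and $|xc|<3$. As $x$ is harmless, $|cd|<2$ for some $d\in\{a,b\}$, and $cd$ has no clear point. By symmetry between $r$ and $r'$, assume that $r$ lies in the angle $dxc$ and $r'$ does not.

The triangle $dxc$ lies in $D_3(x)$, and all clear points of its boundary lie in $A(x)$. The point $r$ is joined to $\partial D_3(x)$ by a clear path that misses $A(x)$, so $r$ is outside the triangle. Hence $xr$ crosses $cd$, while $xr'$ and $\gamma$ miss it. The closed curve formed by $xr$, $\gamma$ and $r'x$ lies in $\W$ and crosses $cd$ exactly once. By parity it winds around $c$, so $c\notin\Ob$.

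Therefore $c\in D_1(z)$ for some $z\in Z$, and $|xc|>\sqrt{10}-1>2$. But then the ray from $c$ pointing away from $x$ misses both links and has no clear point in $D_3(x)$. So it misses the curve, which cannot wind around $c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Discard the components without positions, and take the plan of Lemma~\ref{lem:single} in each of the others. Every route comes with a set of positions in its own component that it must avoid. We claim that the components can be ordered, and the routes redrawn, so that each route also avoids the targets of earlier components and the starts of later ones. The plans can then be run in that order.

We use induction on the number of components. If no aura meets a component other than its own, any order works. Otherwise Lemma~\ref{lem:local} gives a barrier crossing a link between two components. Shorten it to a gate. Apply the induction hypothesis to each side separately, and put one side entirely before the other. The only new conflicts come from a target on the first side, or a start on the second side, that reaches across.

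By Lemma~\ref{lem:reach}, at most one start $s$ and one target $t$ reach across. Unless both exist and lie on the same side, put the side of $s$ first and the side of $t$ second. Then there is no conflict. If they lie on the same side, one is harmless by Lemma~\ref{lem:harmless}. Put their side first if $t$ is harmless, and second otherwise. Only the harmless position then causes conflicts, and Lemma~\ref{lem:detour} redraws the routes of the other side to avoid it.

\emph{Running time.} We use two standard results.
\begin{itemize}
\item The medial axis of $\W$ is a tree of size $O(n)$. It can be computed, together with $\F$, in $O(n\log n)$ time. A free point that moves straight away from its nearest boundary point stays free until it reaches this tree~\cite{OY,Y}.
\item The union of the Minkowski sums of $k$ interior-disjoint segments and discs with a fixed disc has complexity $O(k)$~\cite{KLPS}.
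\end{itemize}
Apply the second result to the edges of $\W$ and the unit discs about the positions of one color. Auras of one color are disjoint, so their boundaries cross $\partial\F$ only $O(m+n)$ times. Each aura meets $O(1)$ others. Thus the vertical decomposition of the arrangement of $\partial\F$ and all aura boundaries has size $O(m+n)$, and a sweep builds it in $O((m+n)\log(m+n))$ time. One graph search in it, in $O(m+n)$ time, finds what a position can reach by free paths that stay inside or outside prescribed auras.

The overlap graphs have bounded degree, so $O(m)$ searches give all edges and arrows. To find $M$, start from any maximum matching and scan the edges by decreasing rank. Delete an edge whenever this does not reduce the size of a maximum matching, which takes one search for an augmenting path. This gives $M$, its order and $I$ in $O(m^2)$ time. The spanning trees take $O(m)$ further searches, and listing the moves takes $O(m^2)$ time.

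To order the components, first move all positions to the medial axis, in $O(mn)$ time. The tree path between positions of different components has a non-free point in the interior of an edge. Its two nearest boundary points, nudged into $\Ob$, span a gate, and the two subtrees at the point give the sides. So each of the fewer than $m$ splits takes $O(m+n)$ time.

We now know which positions each of the $O(m)$ routes must avoid, and we have shown that such a route exists. One search per route finds it. The total time is $O(n\log n+mn+m^2)$.
\end{proof}

\section{Conclusion}

For $\mu=4$, the bichromatic separation that guarantees a solution in a simple polygon is exactly $\sqrt{10}$, whether or not the free space is connected.

It remains open which $\mu$ makes bichromatic separation unnecessary in a connected free space. Theorem~\ref{thm:lower} shows that $\mu\ge2\sqrt5$ is needed. On the other hand, $\mu=6$ suffices. The path $\pi(x,p_{xy})$ stays within distance $2$ of $p_{xy}$, so any aura it meets is centered less than $6$ from both $x$ and $y$. The route of each edge then avoids all other positions, and the plan of Section~\ref{sec:alg} works with any maximum matching.

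\end{document}
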